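\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{A short proof of the exact supported co-degree bound\\ for Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $k\ge3$ and $\ell\in[k-1]$ with $(k,\ell)\ne(3,1)$, and put $t=\lfloor\frac{k}{k-\ell}\rfloor(k-\ell)$. Letzter and Ranganathan proved that, for large $n$ divisible by $k-\ell$, minimum supported co-degree $(1-1/t)n-(k-3)$ forces a Hamilton $\ell$-cycle in an $n$-vertex $k$-graph without isolated vertices. We give a short, self-contained proof of their theorem. It needs no regularity lemma, blow-up tiling, fractional matching or nibble: a greedy sweep through a random partition and a switching argument take their place. With a small addition, the proof also removes the remaining additive gap of $1$, and so gives the exact threshold for all these $k$ and $\ell$.
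\end{abstract}

\section{Introduction}\label{sec:intro}

Dirac's theorem~\cite{dirac} says that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Much work has gone into extending it to $k$-uniform hypergraphs, or \emph{$k$-graphs}. Let $\ell\in[k-1]$ and let $n$ be divisible by $k-\ell$. We call the elements of $\mathbb Z_n$ \emph{positions}, and the intervals $\{i(k-\ell)+1,\dots,i(k-\ell)+k\}\subseteq\mathbb Z_n$ \emph{windows}. A \emph{Hamilton $\ell$-cycle} in an $n$-vertex $k$-graph is a bijective placement of the vertices on the positions in which every window holds an edge. It is \emph{tight} if $\ell=k-1$.

The classical hypothesis in this area is that every $(k-1)$-set lies in many edges. R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs06,rrs08} found the asymptotic threshold of this kind for tight cycles, and the picture for general $\ell$ was completed by K\"uhn, Mycroft and Osthus~\cite{kmo}. Such a hypothesis fails as soon as one pair of vertices lies in no edge. Balogh, Lemons and Palmer~\cite{blp} introduced a more flexible parameter. Call a set of vertices \emph{supported} if some edge contains it. The \emph{minimum supported co-degree} (or minimum positive co-degree) $\delta^*(G)$ of a $k$-graph $G$ is the least number of edges containing a supported $(k-1)$-set.

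Halfpap and Magnan~\cite{hm} began the study of spanning structures under conditions on $\delta^*$, and Mycroft and Z\'arate-Guer\'en~\cite{mzg-matching} found the exact threshold for perfect matchings. Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ilmps} conjectured that $\delta^*(G)\ge(1-1/k)n$ forces a tight Hamilton cycle when there are no isolated vertices. Mycroft and Z\'arate-Guer\'en~\cite{mzg-cycles} determined the threshold for every $\ell$ asymptotically. Letzter and Ranganathan~\cite{lr} then proved the following theorem, which settles the conjecture for large $n$.

\begin{thm}[Letzter and Ranganathan~\cite{lr}]\label{thm:main}
Let $k\ge3$ and $\ell\in[k-1]$ with $(k,\ell)\ne(3,1)$, and put $t=\lfloor\frac{k}{k-\ell}\rfloor(k-\ell)$. If $n$ is sufficiently large and divisible by $k-\ell$, then every $n$-vertex $k$-graph $G$ with no isolated vertices and $\delta^*(G)\ge(1-1/t)n-(k-3)$ has a Hamilton $\ell$-cycle.
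\end{thm}

The proof in~\cite{lr} has a non-extremal and an extremal case. The first rests on Lang's blow-up tiling framework~\cite{lang}, in a form adapted from~\cite{ilmps}, and on weighted fractional matchings obtained from Farkas' lemma. The second uses cleaning lemmas for dense hypergraphs, an iterated random matching, and a Hamiltonicity theorem for digraphs. The asymptotic result of~\cite{mzg-cycles} uses weak hypergraph regularity and weighted fractional matchings.

We give a much shorter proof of Theorem~\ref{thm:main}. We keep the division into two cases, but need none of these tools. The only result that we quote without proof is McDiarmid's inequality.

It is shown in~\cite{lr} that the bound in Theorem~\ref{thm:main} is within $1$ of the truth. That paper also sketches how to lower it by $1$ when $t\ge\ell+2$ or $\ell=k-1$, and leaves open whether this can be done in the other cases not covered by its constructions. Our proof answers this with little extra work.

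\begin{thm}\label{thm:sharp}
In Theorem~\ref{thm:main}, the condition $\delta^*(G)\ge(1-1/t)n-(k-2)$ suffices, unless $k=2\ell+1$ and $n/t$ is odd.
\end{thm}

Together, the two theorems are best possible for all $k$, $\ell$ and $n$ to which they apply.

\paragraph{Organisation of the paper.}
Section~\ref{sec:overview} recalls the extremal constructions, splits Theorem~\ref{thm:main} into two cases, and describes the proof and its sources. Section~\ref{sec:prelims} contains preliminaries. The two cases are proved, independently of each other, in Sections~\ref{sec:nonext} and~\ref{sec:ext}. We prove Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp} and mention open problems in Section~\ref{sec:open}.

\section{Overview}\label{sec:overview}

From now on $k$, $\ell$, $t$ and $n$ are as in Theorem~\ref{thm:main}, and
\[
s=k-\ell,\qquad m=\floor{n/t}.
\]

\subsection{Extremal lower bound constructions}

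The following examples, taken from~\cite{mzg-cycles,lr}, show that our bounds are sharp. They are not needed for the proofs. In both, $A$ is a set of $m+1$ of the $n$ vertices.

\begin{ex}
Let the edges be the $k$-sets with at most one vertex in $A$, so that $\delta^*=n-m-(k-1)$. There are $n/s$ windows, and each position lies in at least $t/s$ of them. A Hamilton $\ell$-cycle would therefore force $|A|\le n/t$, which is false.
\end{ex}

\begin{ex}
Suppose that $k=2\ell+1$, so that $t=s$, and that $m=n/t$ is odd. Split $A$ into pairs, and let the edges be the $k$-sets that meet at most one pair. Then $\delta^*=n-m-(k-2)$. Each window has just one position that lies in no other window, so in a Hamilton $\ell$-cycle each pair would meet at least two windows. This requires $m+1$ windows, but there are only $m$.
\end{ex}

\subsection{Proof of the main result using two key theorems}

In the rest of the paper, $G$ is a $k$-graph on a set $V$ of $n$ vertices, with no isolated vertices and with
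\begin{equation}\label{eq:weak}
\delta^*(G)\ge(1-1/t)n-(k-2).
\end{equation}
This is weaker by $1$ than the hypothesis of Theorem~\ref{thm:main}. As in~\cite{lr}, we ask whether some set of $m$ vertices spans few supported pairs.

\begin{thm}\label{thm:nonext}
Let $1/n\ll\mu\ll1/k$. If every set of $m$ vertices spans at least $\mu n^2$ supported pairs, then $G$ has a Hamilton $\ell$-cycle.
\end{thm}

\begin{thm}\label{thm:ext}
Let $1/n\ll\mu\ll1/k$. If some set of $m$ vertices spans at most $\mu n^2$ supported pairs, and $\delta^*(G)\ge(1-1/t)n-(k-3)$, then $G$ has a Hamilton $\ell$-cycle.
\end{thm}

Theorem~\ref{thm:main} follows by fixing one $\mu$ that is small enough for both statements.

\subsection{Proof overviews}

\paragraph{The non-extremal case.}
We set aside a short tight cycle that can absorb both single vertices and whole paths. It then suffices to partition the other vertices into few paths and single vertices.

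To do this, we split them at random into parts of size about $h$ and sweep through the parts in order. In a fresh part, the degree condition lets us build paths greedily until about $h/t$ vertices remain. Moreover, every $t$th vertex of these paths can be taken from any set we like, and we take it from what was left of the previous part. The numbers match: using $(t-1)h/t$ fresh vertices clears $h/t$ old ones. So the leftover is passed along and does not accumulate. Supported pairs inside the leftover provide the small surplus needed to pay for error terms.

\paragraph{The extremal case.}
There is a set $A$ of about $m$ vertices such that a supported set meeting $A$ can be extended by most vertices outside $A$. We first place $A$ around the cycle, with about one vertex in every $t$ positions. We then place as many other vertices as possible, and a switching argument shows that none is left out.

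\paragraph{Sources of the ideas.}
The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs06}, and absorbers for whole paths were used by Lo~\cite{lo}. Our vertex absorbers are those of~\cite{mzg-cycles,lr}, and the walk in Lemma~\ref{lem:connect} comes from~\cite{ilmps,lr}. The unbalanced $k$-partite paths in Claim~\ref{claim:segment} are from~\cite{mzg-cycles}, and the two types of path there mirror the two types of edge in the linear programming arguments of~\cite{mzg-matching,lr}. Testing non-extremality on non-neighbourhoods (Claim~\ref{claim:dense}) and balancing with cherries (Lemma~\ref{lem:cherries}) are ideas from~\cite{lr}. The main new ingredients are the sweep and Lemma~\ref{lem:switch}. The first is loosely related to the cover-down step of iterative absorption (see~\cite{minimalist}), and the second builds on the exchange argument of Sauer and Spencer~\cite{ss}.

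\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We write $a\ll b$ when $a$ is positive and sufficiently small in terms of $b$. Constants implicit in $O(\cdot)$ depend only on $k$, and those in $\Omega(\cdot)$ may depend on every parameter except $n$. Two vertices are \emph{neighbours} if they form a supported pair. For a supported set $S$ with $|S|<k$, let
\[
D(S)=\{v\in V: S\cup\{v\}\text{ is not supported}\},
\]
and write $D(u)$ for $D(\{u\})$.

Sequences of vertices are concatenated by juxtaposition. A \emph{run} of a sequence is a block of at most $k$ consecutive terms. A linear or cyclic sequence is \emph{tight} if each of its runs consists of distinct vertices that form a supported set. Thus a tight sequence may repeat a vertex, but not within a run.

\subsection{Preliminary results}

The definition of $t$ gives $t\le k<t+s\le2t$. In particular $\ell<t$, and $t\ge3$ because $(k,\ell)\ne(3,1)$. We use two facts about windows.
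\begin{itemize}
\item Each window contains exactly $t/s$ multiples of $s$. These are consecutive multiples, so the first and last are at distance $t-s$.
\item Each position lies in at most $\ceil{k/s}\le t$ windows. (For $s=1$ this is an equality, and otherwise $\ceil{k/s}\le t/2+1\le t$.)
\end{itemize}
The degree condition enters only through the next observation.

\begin{obs}\label{obs:D}
Let $S$ be a supported set with $|S|<k$. Then $D(S')\subseteq D(S)$ for all $S'\subseteq S$, and $|D(S)|\le m-1$. If $\delta^*(G)\ge(1-1/t)n-(k-3)$, then $|D(S)|\le m-2$.
\end{obs}

\begin{proof}
The inclusion holds because subsets of supported sets are supported. So for the bounds we may assume that $|S|=k-1$, and then $|D(S)|\le n-(k-1)-\delta^*(G)$.
\end{proof}

Since $m\le n/3$, we can extend two tight sequences by the same vertex.

\begin{obs}\label{obs:extend}
Let $P$ and $P'$ be tight sequences, and let $Z$ be a set of at most $n/20$ vertices. Then there are at least $n/4$ vertices $v\notin Z$ for which $Pv$ and $P'v$ are both tight. The same holds for $vP$ and $vP'$.
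\end{obs}

\begin{proof}
For each of $P$ and $P'$ we must avoid $S\cup D(S)$, where $S$ is the set of its last $k-1$ terms (or of all its terms, if there are fewer). This leaves at least $n-n/20-2(m+k)\ge n/4$ vertices. The second statement follows by reversal.
\end{proof}

\subsection{Probabilistic tools}

\begin{lem}[McDiarmid~\cite{mcdiarmid}]\label{lem:mcd}
Let $Y$ be a function of $N$ independent random variables, and suppose that changing one of them changes $Y$ by at most $c$. Then $\mathbb P[|Y-\mathbb EY|\ge\lambda]\le2\exp(-2\lambda^2/(Nc^2))$ for all $\lambda\ge0$.
\end{lem}

We also need a classical theorem of Erd\H os, and include its short proof.

\begin{lem}[Erd\H os~\cite{erdos}]\label{lem:box}
Let $1/n\ll c,1/r,1/b$, and let $\cF\subseteq V^r$ have size at least $cn^r$. Then there are pairwise disjoint $b$-sets $Y_1,\dots,Y_r\subseteq V$ with $Y_1\times\dots\times Y_r\subseteq\cF$.
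\end{lem}

\begin{proof}
Choose vertices $y_{i,j}$, for $i\in[r]$ and $j\in[b]$, uniformly and independently, and put $Y_i=\{y_{i,1},\dots,y_{i,b}\}$. Let $p_i$ be the probability that $Y_1\times\dots\times Y_i\times\{y_{i+1,1}\}\times\dots\times\{y_{r,1}\}\subseteq\cF$. Then $p_0\ge c$. Conditioning on all choices outside $Y_i$ and applying Jensen's inequality gives $p_i\ge p_{i-1}^b$. So $p_r\ge c^{b^r}$, whereas two of the chosen vertices coincide with probability at most $(rb)^2/n$.
\end{proof}

\section{Non-extremal hypergraphs}\label{sec:nonext}

\subsection{Main lemmas and proof of Theorem~\ref{thm:nonext}}

A \emph{segment} is a sequence $v_1\dots v_r$ of distinct vertices, with $r\ge t$ and $r$ divisible by $s$, such that $\{v_j: is<j\le\min(is+k,r)\}$ is supported whenever $0\le is<r$. (In~\cite{lr}, such a sequence is said to support an $\ell$-path.) The first $t$ vertices of a segment form a tight sequence, and so do the last $t$. We call these two sequences its \emph{ends}.

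\begin{lem}\label{lem:absorb}
Let $1/n\ll\alpha\ll\gamma\ll1/k$. There is a set $Z$ of at most $\gamma n$ vertices with the following property. If $V\setminus Z$ can be partitioned into at most $\alpha n$ parts, each a segment or a single vertex, then $G$ has a Hamilton $\ell$-cycle.
\end{lem}

\begin{lem}\label{lem:cover}
Let $1/n\ll\alpha\ll\gamma\ll\mu\ll1/k$, and suppose that every set of $m$ vertices spans at least $\mu n^2$ supported pairs. Then, for every set $Z$ of at most $\gamma n$ vertices, $V\setminus Z$ can be partitioned into at most $\alpha n$ parts, each a segment or a single vertex.
\end{lem}

Theorem~\ref{thm:nonext} follows by applying Lemma~\ref{lem:cover} to the set given by Lemma~\ref{lem:absorb}.

\subsection{Finding an absorbing cycle}

We first show that any two tight sequences can be joined.

\begin{lem}\label{lem:connect}
Let $P$ and $Q$ be tight sequences, let $Z$ be a set of at most $n/30$ vertices, and let $3k^2\le L\le4k^2$. Then there is a sequence $R$ of $L$ distinct vertices outside $Z$ such that $PRQ$ is tight.
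\end{lem}

\begin{proof}
Extend $P$ by $L-k(2k+1)$ distinct vertices outside $Z$, using Observation~\ref{obs:extend}, and add them to $Z$. It remains to find a sequence $R$ of length $k(2k+1)$.

Let $\cF$ be the set of all $(x,y,z)$, with $x,y,z\in(V\setminus Z)^k$, such that $Px$, $yQ$, $xz$ and $yz$ are tight. Choosing $x$, then $y$, then $z$, one vertex at a time, we get $|\cF|\ge(n/4)^{3k}$ from Observation~\ref{obs:extend}. For $(x,y,z)\in\cF$ and $0\le i\le k$, the sequences
\[
e_i=z_1\dots z_i\,x_{i+1}\dots x_k\qquad\text{and}\qquad e_i'=z_1\dots z_i\,y_{i+1}\dots y_k
\]
are orderings of edges, since $xz$ and $yz$ are tight. Note that $e_0=x$, $e_k=e_k'=z$ and $e_0'=y$. Consider
\begin{equation}\label{eq:walk}
P\;e_0\,e_1\cdots e_k\,e_{k-1}'\cdots e_0'\;Q.
\end{equation}
Two consecutive blocks between $P$ and $Q$ differ in at most one coordinate, so any $k$ consecutive terms within them form a cyclic shift of one of the two. Hence~\eqref{eq:walk} is tight.

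Apply Lemma~\ref{lem:box} to $\cF$ with $b=2k+1$. It gives disjoint $b$-sets, one for each of the $3k$ symbols $x_j,y_j,z_j$, whose product lies in $\cF$. Each symbol occurs at most $b$ times in~\eqref{eq:walk}, so we can replace its occurrences by distinct vertices of its set. No run contains a symbol twice. Every run of the new sequence is therefore a run of~\eqref{eq:walk} for some member of $\cF$, and so the new sequence is tight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
An \emph{absorber} is a tight sequence $WW'$ of $2k$ distinct vertices, where $W$ and $W'$ have length $k$. It \emph{suits} a vertex $v$ if $WvW'$ is tight. It \emph{suits} a pair $(x,y)$ of tight sequences of length $t$ if $Wx$ and $yW'$ are tight.

Each vertex $v$, and each such pair $(x,y)$, is suited by at least $(n/4)^{2k}$ absorbers that avoid any given set of at most $\gamma n$ vertices. To see this, use Observation~\ref{obs:extend} to choose $W$ from right to left so that $Wv$ (respectively $Wx$) is tight. Then choose $W'$ from left to right so that both $WW'$ and $WvW'$ (respectively $yW'$) are tight.

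Put $N=\floor{\gamma n/(10k^2)}$. Choose $2N$ absorbers in turn, each uniformly at random among those disjoint from the earlier ones. Whatever the earlier choices, the next absorber suits a given vertex or pair with probability at least $4^{-2k}$. So the number that suit it among the first $N$ stochastically dominates $\mathrm{Bin}(N,4^{-2k})$, and likewise among the last $N$. By Lemma~\ref{lem:mcd} and a union bound, we may assume that every vertex is suited by at least $\alpha n$ of the first $N$ absorbers, and every pair by at least $\alpha n$ of the last $N$.

Fix $L\in[3k^2,4k^2]$ such that $s$ divides $L+2k$. Using Lemma~\ref{lem:connect}, join the absorbers in cyclic order, with $L$ new vertices between each one and the next. This gives a tight cyclic sequence of $2N(L+2k)\le\gamma n$ distinct vertices. Let $Z$ be its vertex set.

Suppose that $V\setminus Z$ has a partition as in the statement. Greedily insert each single vertex at the midpoint of its own absorber, chosen among the first $N$ so as to suit it. The resulting cyclic sequence $C$ is tight. Its length is divisible by $s$, because this is true of $n$ and of the length of each segment. The midpoints of the last $N$ absorbers are still spaced $L+2k$ apart, so they cut $C$ into arcs with lengths divisible by $s$. Now insert each segment at the midpoint of its own absorber, chosen among the last $N$ so as to suit its pair of ends. We obtain a cyclic ordering of $V$, and we can number the positions so that every segment starts at a position congruent to $1$ modulo $s$.

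It remains to check that every window holds an edge. This is clear for a window that meets no segment, as it holds a run of $C$, and for a window inside a segment. Any other window partly overlaps a segment $P$, with ends $x$ and $y$ and absorber $WW'$, say. If it starts before $P$, then it has at most $k-s<t$ positions in $P$, so it holds a run of $Wx$. Otherwise, its number of positions in $P$ is a multiple of $s$ smaller than $k$, and hence at most $t$. In this case it holds a run of $yW'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

Choose $\beta$ with $\gamma\ll\beta\ll\mu$, and put
\[
T=\ceil{3/\alpha},\qquad h=n/T,\qquad q=(1/t+2\gamma)h.
\]
For each vertex $u$, fix a set $X_u\supseteq D(u)$ of exactly $m$ vertices. By assumption, $X_u\setminus Z$ spans at least $(\mu-\gamma)n^2$ supported pairs.

Assign the vertices of $V\setminus Z$ to parts $V_1,\dots,V_T$ uniformly and independently. Moving one vertex changes the size of a set by at most $1$, and the number of pairs it spans by at most $n$. So Lemma~\ref{lem:mcd} and a union bound show that we may fix a partition with the following properties, for all $i\in[T]$.
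\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $|V_i|\ge(1-2\gamma)h$.
\item\label{R2} $|D(S)\cap V_i|\le(1/t+\gamma)h$ for every supported set $S$ with $|S|<k$.
\item\label{R3} For every vertex $u$, the set $X_u\cap V_i$ has at most $(1/t+\gamma)h$ vertices and spans at least $\mu h^2/2$ supported pairs.
\end{enumerate}

\begin{claim}\label{claim:dense}
Every $U\subseteq V_i$ with $|U|>(1/t-\beta)h$ spans at least $\beta h^2$ supported pairs.
\end{claim}

\begin{proof}
If not, then some $u\in U$ has at most $2\beta h^2/|U|\le3t\beta h$ neighbours in $U$. All other vertices of $U\setminus\{u\}$ lie in $X_u$. So, by~\ref{R3}, at most $(\gamma+\beta+3t\beta)h+1\le4t\beta h$ vertices of $X_u\cap V_i$ lie outside $U$. But then $X_u\cap V_i$ spans at most $\beta h^2+4t\beta h^2<\mu h^2/2$ supported pairs, contrary to~\ref{R3}.
\end{proof}

\begin{claim}\label{claim:segment}
Let $W\subseteq V_i$ with $|W|>q$, and let $U\subseteq V$.
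\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{typea} If $|U|>h/T$, then some segment consists of $(k-1)T$ vertices of $U$ and $(t-1)(k-1)T$ further vertices of $W$.
\item\label{typeb} If $U$ spans at least $\beta h^2$ supported pairs, then some segment consists of $(k+t-2)T$ vertices of $U$ and $(t-1)(k-2)T$ further vertices of $W$.
\end{enumerate}
\end{claim}

\begin{proof}
By~\ref{R2}, each supported set of size less than $k$ can be enlarged by any one of at least $\gamma h-k$ vertices of $W$. So there are $\Omega(n^k)$ ordered edges in $U\times W^{k-1}$ in case~\ref{typea}, and in $U^2\times W^{k-2}$ in case~\ref{typeb}. Lemma~\ref{lem:box} gives disjoint sets $Y_1,\dots,Y_k$ of size $kT$ whose product consists of such edges.

Form a sequence of $t(k-1)T$ distinct vertices by filling the positions divisible by $t$ from $Y_1$, and the other positions from $Y_2,\dots,Y_k$ in rotation. This uses $(k-1)T$ vertices of $Y_1$ and $(t-1)T$ vertices of each other set. An interval $\{js+1,\dots,js+k\}$ contains $t/s$ consecutive multiples of $s$, and hence exactly one multiple of $t$. It therefore receives at most one vertex from each of $Y_1,\dots,Y_k$, so the sequence is a segment.
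\end{proof}

A segment of type~\ref{typea} uses $t-1$ vertices of $W$ per vertex of $U$. One of type~\ref{typeb} uses at most $t-2$. Indeed, $(t-1)(k-2)\le(t-2)(k+t-2)$ is equivalent to $k-2\le t(t-2)$, which holds because $k\le2t-1$ and $t\ge3$.

We now process $V_1,\dots,V_T$ in order. Round $i$ starts with $W=V_i$ and with a set $U\subseteq V_{i-1}$ of at most $q$ vertices left by the previous round. (In the first round, $U=\emptyset$.) We perform three steps, always deleting the vertices that we use from $U$ and $W$.
\begin{enumerate}
\item While $|U|>(1/t-\beta)h$, remove a segment of type~\ref{typeb}.
\item While $|U|>h/T$, remove a segment of type~\ref{typea}. Then declare the remaining vertices of $U$ to be single vertices of the partition.
\item While $|W|>q$, remove a segment contained in $W$. What remains of $W$ is the set $U$ for the next round.
\end{enumerate}
Step~3 is possible by Claim~\ref{claim:segment}\ref{typea}, applied with $U=W$. By the two claims, Steps~1 and~2 are possible provided that $|W|>q$ throughout them. To check this, suppose that so far the segments of these steps have taken $u_1$ and $u_2$ vertices from $U$, respectively. Then $u_1+u_2\le q$ and $u_2\le(1/t-\beta)h=q-(\beta+2\gamma)h$. So the number of vertices taken from $W$ is at most
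\[
(t-2)u_1+(t-1)u_2=(t-2)(u_1+u_2)+u_2\le(t-1)q-(\beta+2\gamma)h.
\]
By~\ref{R1}, it follows that
\[
|W|\ge(1+\beta)h-(t-1)q=q+(\beta-2t\gamma)h>q.
\]

After round $T$, declare the remaining vertices to be single as well. In total there are at most $T\cdot h/T+q\le2n/T$ single vertices. There are at most $n/T$ segments, as each has at least $T$ vertices. So the partition has at most $3n/T\le\alpha n$ parts.\qed

\section{Extremal hypergraphs}\label{sec:ext}

\subsection{A switching lemma}

A \emph{partial cycle} is an injective map $\phi$ from a set of positions to $V$ such that, for every window $I$, the set $\phi(I)$ of vertices placed in $I$ is supported. A partial cycle that uses every vertex is a Hamilton $\ell$-cycle. A vertex $v$ is \emph{blocked} at a position $p$ under $\phi$ if $v\in D(\phi(I\setminus\{p\}))$ for some window $I\ni p$. This depends only on the positions at distance less than $k$ from $p$.

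\begin{lem}\label{lem:switch}
Let $1/n\ll\eps\ll1/k$. Let $\phi_0$ be a partial cycle, let $B$ be its set of unused vertices, and let $F$ be its set of empty positions. Suppose that for each $p\in F$ there is a number $f(p)$ such that, under every partial cycle extending $\phi_0$, at most $f(p)$ vertices of $B$ are blocked at $p$. Suppose also that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $f(p)\le|B|-m/6$ for every $p\in F$;
\item\label{S2} $\sum_{p\in F}f(p)\le\eps n^2$;
\item\label{S3} every $v\in B$ is unblocked under $\phi_0$ at $m/6$ or more positions of $F$.
\end{enumerate}
Then $G$ has a Hamilton $\ell$-cycle.
\end{lem}

\begin{proof}
Let $\phi$ be a partial cycle that extends $\phi_0$ and uses as many vertices as possible, and suppose that it misses some $v\in B$. Call a vertex of $B$ \emph{bad} if it is blocked under $\phi$ at more than $m/10$ positions of $F$. By~\ref{S2}, there are $O(\eps n)$ bad vertices. So, by~\ref{S3}, there is a position $p_0\in F$ at which $v$ is unblocked under $\phi_0$, and such that $\phi$ places no bad vertex at distance less than $k$ from $p_0$. Evict all vertices of $B$ placed at distance less than $k$ from $p_0$, and put $v$ at $p_0$. The result is a partial cycle extending $\phi_0$. Fewer than $2k$ vertices were evicted, and none of them is bad.

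We put the evicted vertices back one by one, changing at most two positions each time. Let $u$ be the next such vertex, and let $\psi$ be the current partial cycle. As $|F|=|B|$, some position $p\in F$ is empty. Since $\psi$ differs from $\phi$ in $O(1)$ positions, $u$ is blocked under $\psi$ at no more than $m/10+O(1)$ positions of $F$. By~\ref{S1}, at most $|F|-m/6$ positions of $F$ hold a vertex that is blocked at $p$ under $\psi$. Hence some $p'\in F$ is of neither kind and is at distance at least $k$ from $p$. Move the occupant of $p'$, if there is one, to $p$, and put $u$ at $p'$. No window contains both $p$ and $p'$, so we again have a partial cycle extending $\phi_0$.

The final partial cycle uses $v$ and all the vertices used by $\phi$, a contradiction.
\end{proof}

\subsection{Structure of extremal hypergraphs}

For the rest of this section, let $1/n\ll\mu\ll1/k$, and let $X$ be a set of $m$ vertices spanning at most $\mu n^2$ supported pairs. Write $d(v)$ for the number of neighbours of $v$ in $X$, and put
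\[
A=\{v\in V:d(v)\le0.6m\},\qquad B=V\setminus A.
\]

\begin{prop}\label{prop:structure}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{st1} If $S$ is supported, $|S|<k$ and $v\in S$, then $|D(S)\cap B|\le d(v)+|X\setminus A|$.
\item\label{st2} $|A\setminus X|+|X\setminus A|=O(\mu n)$ and $\sum_{a\in A}d(a)=O(\mu n^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Observation~\ref{obs:D}, the set $D(S)$ has at most $m-1$ vertices and contains $D(v)$, which has at least $m-1-d(v)$ vertices in $X$. Hence $|D(S)\setminus X|\le d(v)$, and~\ref{st1} follows.

We have $\sum_{v\in X}d(v)\le2\mu n^2$, so $|X\setminus A|=O(\mu n)$. Summing $|D(v)\setminus X|\le d(v)$ over $v\in X$ shows that at most $2\mu n^2$ pairs between $X$ and $V\setminus X$ are unsupported. Each vertex of $A\setminus X$ lies in at least $0.4m$ of them, so $|A\setminus X|=O(\mu n)$. Finally, $\sum_{a\in A}d(a)\le2\mu n^2+m|A\setminus X|$.
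\end{proof}

Let $H$ be the graph of supported pairs inside $A$, and let $x=\max\{|A|-m,0\}$, so that $x=O(\mu n)$. A \emph{cherry} is a path with two edges; it has a \emph{centre} and two \emph{leaves}.

\begin{lem}\label{lem:cherries}
If $x\ge1$ and $H$ has minimum degree at least $\max\{x,2\}$, then $H$ contains $x$ disjoint cherries.
\end{lem}

\begin{proof}
Suppose that a largest family of disjoint cherries has size $j<x$, and let $R$ be the set of vertices of $A$ that it misses. Each vertex of $R$ has at most one neighbour in $R$, and so sends at least $\max\{j,1\}$ edges to the cherries. No cherry of the family has two vertices with four or more neighbours in $R$ each, as these would be the centres of two disjoint cherries with leaves in $R$. Moreover, $H$ has maximum degree at most $0.6m+|A\setminus X|\le0.7m$. Hence $\max\{j,1\}\,|R|\le j(0.7m+6)$. This is impossible, since $|R|\ge m-2x>0.7m+6$.
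\end{proof}

\subsection{Building a Hamilton cycle}

\begin{prop}\label{prop:build}
If $H$ contains $x$ disjoint cherries, then $G$ has a Hamilton $\ell$-cycle.
\end{prop}

\begin{proof}
We place the vertices of $A$ and then apply Lemma~\ref{lem:switch}. Fix $x$ disjoint cherries, and call the vertices of $A$ other than their centres \emph{anchors}. There are $r=\min\{|A|,m\}$ anchors, and $g=(n-tr)/s$ is an integer with $0\le g=O(\mu n)$. By Proposition~\ref{prop:structure}\ref{st2}, all but $O(\mu n)$ anchors $a$ satisfy $d(a)\le m/(10t)$. So we can list the anchors as $a_1,\dots,a_r$ in such a way that $a_1,\dots,a_{g+1}$ satisfy this inequality and are not leaves, and the two leaves of each cherry are consecutive.

Put $a_1$ at position $0$. Put $a_{i+1}$ at distance $t+s$ after $a_i$ if $i\le g$, and at distance $t$ otherwise. Since $tr+sg=n$, the same rule leads from $a_r$ back to $a_{r+1}=a_1$. A \emph{gap} is the set of positions strictly between two consecutive anchors, and the first $g$ gaps are called \emph{long}. Put the centre of each cherry immediately after its first leaf, and call the resulting map $\phi_0$.

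The anchors lie at multiples of $s$, at least $t$ apart, so each window contains at most one anchor. It follows that a window meeting a gap contains no anchor except possibly one of the two that bound the gap. Also, no window contains two centres, since any two are separated by at least two anchors. Thus each window holds at most one vertex or an edge of a cherry, and $\phi_0$ is a partial cycle. Its set of unused vertices is $B$. A window with no anchor lies inside a gap and contains $t/s$ multiples of $s$. Hence there is exactly one such window in each long gap, and there are no others.

For a window $I$, let $w(I)=d(a)+|X\setminus A|$ if $I$ contains an anchor $a$, and let $w(I)=m$ otherwise. For an empty position $p$, put $f(p)=\sum_{I\ni p}w(I)$. By Proposition~\ref{prop:structure}\ref{st1} and Observation~\ref{obs:D}, at most $f(p)$ vertices of $B$ are blocked at $p$ under any partial cycle extending $\phi_0$. We check the three conditions of Lemma~\ref{lem:switch}, for some $\eps=O(\mu)$.

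For~\ref{S1}, recall that $p$ lies in at most $t$ windows, and note that $|B|\ge(t-1)m-O(\mu n)$. If $p$ is not in a long gap, then $f(p)\le0.6tm+O(\mu n)$. If it is, then $f(p)\le m+m/10+O(\mu n)$, by the choice of $a_1,\dots,a_{g+1}$. As $t\ge3$, in both cases
\[
f(p)\le(t-1.2)m+O(\mu n)\le|B|-m/6.
\]

For~\ref{S2}, Proposition~\ref{prop:structure}\ref{st2} gives
\[
\sum_pf(p)\le k\sum_Iw(I)\le kt\sum_{a\in A}\big(d(a)+|X\setminus A|\big)+kgm=O(\mu n^2).
\]

For~\ref{S3}, let $v\in B$. As $d(v)>0.6m$, at most $0.4m+O(\mu n)$ anchors are not neighbours of $v$. So there are at least $0.2m-O(\mu n)$ indices $i$ for which both $a_i$ and $a_{i+1}$ are neighbours of $v$. For all but $O(\mu n)$ of them, the position just after $a_i$ is at distance at least $k$ from every centre. Under $\phi_0$, a window through such a position holds only $a_i$, only $a_{i+1}$, or nothing. Hence $v$ is unblocked at each of these positions, and there are at least $m/6$ of them.
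\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
If $x=0$, then Proposition~\ref{prop:build} applies at once. If $x\ge1$, then the last part of Observation~\ref{obs:D} shows that $H$ has minimum degree at least $|A|-1-(m-2)=x+1$. So Lemma~\ref{lem:cherries} provides the cherries required by Proposition~\ref{prop:build}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Improving Theorem~\ref{thm:main}}\label{sec:sharp}

Everything before the proof of Theorem~\ref{thm:ext} used only~\eqref{eq:weak}, so little remains to be done.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:nonext}, we may assume that there is a set $X$ as in Section~\ref{sec:ext}. If $x\ge1$, then Observation~\ref{obs:D} shows that $H$ has minimum degree at least $x$. So Lemma~\ref{lem:cherries} and Proposition~\ref{prop:build} finish the proof unless $x=1$ and $H$ has no cherry. In that case $H$ is a perfect matching on $m+1$ vertices. Then $m$ is odd, and so $k\ne2\ell+1$ by hypothesis. It follows that $t\ge\ell+2$ or $t\ge2s$, since otherwise $t=\ell+1=s$ and $k=2\ell+1$. In each case we modify the map $\phi_0$ from the proof of Proposition~\ref{prop:build}, taking $g=(n-tm)/s$ long gaps and choosing $a_1,\dots,a_{g+1}$ as before.

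Suppose that $t\ge\ell+2$; here we follow the idea sketched in~\cite{lr}. Take an edge $ab$ of $H$, use $A\setminus\{b\}$ as the set of anchors, and put $b$ immediately before $a$. The last window containing the previous anchor ends $\ell$ positions after that anchor, while $b$ lies at least $t-1>\ell$ positions after it. So $a$ is the only anchor that shares a window with $b$, and $\phi_0$ is a partial cycle. Conditions~\ref{S1}--\ref{S3} are checked as before, with $b$ in the role of a centre.

Suppose instead that $t\ge2s$. Use all $m+1$ vertices of $A$ as anchors, and choose $t/s$ edges of $H$ that avoid $a_1,\dots,a_{g+1}$. Make the two ends of each chosen edge consecutive anchors, at distance $t-s$ rather than $t$. The distances add up to $t(m+1)-(t/s)s+sg=n$, as required. Two anchors in a common window are at distance at most $t-s$, so they form a chosen edge. Hence $\phi_0$ is a partial cycle, and the windows with no anchor are still just the $g$ windows in the long gaps. If a window $I$ contains two anchors, define $w(I)$ using either of them. Then~\ref{S1} and~\ref{S2} follow as before. So does~\ref{S3}, once we discard the $O(1)$ positions at distance less than $k$ from an end of a chosen edge.

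In both cases, Lemma~\ref{lem:switch} gives a Hamilton $\ell$-cycle.
\end{proof}

\section{Open problems}\label{sec:open}

Both halves of our proof use $t\ge3$, so it does not cover $(k,\ell)=(3,1)$. According to~\cite{lr}, Mycroft and Z\'arate-Guer\'en have announced an exact result for that case. It would be interesting to know whether the sweep and the switching lemma can be adapted to it.

We have also made no attempt to optimise how large $n$ must be. Does Theorem~\ref{thm:main} hold as soon as $n$ exceeds some polynomial in $k$?

\begin{thebibliography}{99}

\bibitem{blp} J.~Balogh, N.~Lemons and C.~Palmer, \emph{Maximum size intersecting families of bounded minimum positive co-degree}, SIAM J. Discrete Math. \textbf{35} (2021), 1525--1535.

\bibitem{minimalist} B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and D.~Osthus, \emph{Minimalist designs}, Random Structures Algorithms \textbf{57} (2020), 47--63.

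\bibitem{dirac} G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{erdos} P.~Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{hm} A.~Halfpap and V.~Magnan, \emph{Positive co-degree thresholds for spanning structures}, arXiv:2409.09185 (2024).

\bibitem{ilmps} F.~Illingworth, R.~Lang, A.~M\"uyesser, O.~Parczyk and A.~Sgueglia, \emph{Spanning spheres in Dirac hypergraphs}, Combinatorica \textbf{45} (2025).

\bibitem{kmo} D.~K\"uhn, R.~Mycroft and D.~Osthus, \emph{Hamilton $\ell$-cycles in uniform hypergraphs}, J. Combin. Theory Ser. A \textbf{117} (2010), 910--927.

\bibitem{lang} R.~Lang, \emph{Tiling dense hypergraphs}, arXiv:2308.12281 (2023).

\bibitem{lr} S.~Letzter and A.~Ranganathan, \emph{Exact supported co-degree bounds for Hamilton cycles}, arXiv:2512.07751 (2025).

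\bibitem{lo} A.~Lo, \emph{Properly coloured Hamiltonian cycles in edge-coloured complete graphs}, Combinatorica \textbf{36} (2016), 471--492.

\bibitem{mcdiarmid} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{mzg-cycles} R.~Mycroft and C.~Z\'arate-Guer\'en, \emph{Positive codegree thresholds for Hamilton cycles in hypergraphs}, arXiv:2505.11400 (2025).

\bibitem{mzg-matching} R.~Mycroft and C.~Z\'arate-Guer\'en, \emph{Positive codegree thresholds for perfect matchings in hypergraphs}, arXiv:2505.17981 (2025).

\bibitem{rrs06} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{rrs08} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{An approximate Dirac-type theorem for $k$-uniform hypergraphs}, Combinatorica \textbf{28} (2008), 229--260.

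\bibitem{ss} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.

\end{thebibliography}

\end{document}
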